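\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\hU}{\hat{U}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\calR}{{\cal R}}
\newcommand{\Rout}{{\cal R}_{\rm out}}

\begin{document}
\title{On Joint Coding for Watermarking and Encryption\\ When the Key Depends on the Covertext}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav \cite{M} stated a single--letter characterization of the tradeoffs among distortion, compressibility and equivocation in joint watermarking, compression and encryption. It allows any memoryless attack and any memoryless dependence between the key and the covertext, and it assumes a ceiling on the key entropy. We remove the ceiling and determine exactly when the formula is correct. It holds for all watermark sources and distortion measures if and only if the key is independent of the covertext, or the key determines the covertext, or the attack is equivalent to a deterministic one. In particular, the main theorem of \cite{M} is false in its stated generality: there are systems for which it promises perfect secrecy, although all but an arbitrarily small fraction of the watermark must leak. For general keys and attacks, we give a corrected achievable region. At the maximum embedding rate we prove a new converse, which matches this region for a class of systems that includes these counterexamples.
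\end{abstract}

\section{Introduction}

A secret key that is correlated with the covertext has two uses. It can encrypt the watermark, and it can tell the decoder where to look for the watermark. These uses compete, because a stegotext codebook that is adapted to the key may betray the key. This paper is about the cost of that competition.

Joint embedding and compression were studied by Maor and Merhav, without attacks in \cite{MM1} and with a memoryless attack in \cite{MM2}, the latter by Gel'fand--Pinsker coding \cite{GP}. Merhav \cite{M} added encryption. His main result \cite[Theorem 4]{M} describes the achievable values of six parameters: two distortions, the entropy of the stegotext with and without the key, and the equivocations of the watermark and of its reconstruction. The key entropy is assumed not to exceed the rate of the compressed watermark, and an extension to larger keys is sketched without a full proof. For the cipher system without a covertext, the corresponding equivocations were found by Yamamoto \cite{Y} and Cuff \cite{C}. In the formula of \cite{M}, the rate at which the stegotext $Y^n$ reveals the key $K^n$ is the single--letter quantity $I(K;Y)$. We show that the true cost can be much larger. There are three steps.

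In the first step, we treat all key rates and find the exact range of validity of the formula (Theorem 1). It is always an outer bound. It is attained in three cases, and outside these cases it fails for some choice of the watermark source and the distortion measures.

In the second step, we give an achievable region for every key and attack (Theorem 2). The code has one layer that is common to all keys and one that depends on the key. Such layers are known from wiretap channels with states \cite{PER,GCP} and from multiple descriptions \cite{ZB}. Our secrecy term has the form found by Goldfeld, Cuff and Permuter \cite{GCP}. Here it is attained by a deterministic encoder, together with both compression rates.

In the third step, we prove a converse at the maximum embedding rate which differs from the achievable region by a single side condition (Theorem 3). That condition is automatic when, for example, the key marks the writable positions of the covertext and the attack is an erasure channel. In one such system, which satisfies all the assumptions of \cite{M}, the formula of \cite{M} promises perfect secrecy, whereas more than $93\%$ of the watermark leaks under every coding scheme (Corollary 1).

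We do not obtain a single--letter formula for all keys and attacks at all embedding rates. In that generality we have only inner and outer bounds, and a multi--letter characterization for five of the six parameters.

Section 2 fixes notation. Section 3 defines the problem and states the main result, and Section 4 covers the other two steps. The converse parts are proved in Section 5 and the direct parts in Section 6.

\section{Notation Conventions}

All alphabets are finite and logarithms are to base 2. Random variables are written in capitals and their alphabets in calligraphic letters. We write $A^n=(A_1,\ldots,A_n)$, $A_{\cal F}=(A_t)_{t\in{\cal F}}$ and $[z]_+=\max\{z,0\}$. A Markov chain is written $A\to B\to C$. Rounding of codebook sizes is ignored.

We use the following standard facts about typical sequences \cite[Chs.~2--3]{EK}. Fix $P_{ABC}$ and $\delta>0$. Typicality tolerances are small relative to $\delta$ and are enlarged at each successive step.
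\begin{itemize}
\item If $C^n$ is drawn from $\prod_tP_{C|A}(\cdot|a_t)$, then $(a^n,b^n,C^n)$ is typical with probability at most $2^{-n[I(B;C|A)-\delta]}$.
\item If $(a^n,b^n)$ is typical, then with probability tending to one, at least one of $2^{n[I(B;C|A)+\delta]}$ independent such draws gives a typical triple (the covering lemma). So does a single draw from $\prod_tP_{C|AB}(\cdot|a_t,b_t)$.
\end{itemize}
We also use the support lemma \cite[App.~C]{EK}: given $j$ continuous functionals of $P_{A|V=v}$, the variable $V$ can be replaced by one with at most $|{\cal A}|-1+j$ values, preserving $P_A$ and the means of these functionals.

\section{Problem Definition and Main Result}

The model is that of \cite[Theorem 4]{M}. The key and covertext symbols $(K_t,X_t)$ are i.i.d.\ with a given law $P_{KX}$, and every key letter has positive probability. The watermark $U^N$ is i.i.d.\ and independent of them, where $N=\lambda n$ and $\lambda>0$ is rational. The encoder forms the stegotext $Y^n=f(U^N,X^n,K^n)$. A memoryless attack $P_{Z|Y}$ turns it into $Z^n$, and the decoder outputs $\hU^N=g(Z^n,K^n)$. We call the distributions $P_{Z|Y}(\cdot|y)$ the {\it rows} of the attack.

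Let $d$ and $d'$ be additive distortion measures. A six--tuple $(D,D',R_c,R_c',h,h')$ is {\it achievable} if for every $\epsilon>0$ some code satisfies
\begin{align*}
Ed(X^n,Y^n)&\le n(D+\epsilon), & Ed'(U^N,\hU^N)&\le N(D'+\epsilon),\\
H(Y^n)&\le n(R_c+\epsilon), & H(Y^n|K^n)&\le n(R_c'+\epsilon),\\
H(U^N|Y^n,Z^n)&\ge N(h-\epsilon), & H(\hU^N|Y^n,Z^n)&\ge N(h'-\epsilon).
\end{align*}
Achievable {\it quintuples} are defined by dropping the last requirement. The set $\calR$ of achievable six--tuples is closed. It is also convex, since all six quantities add under concatenation of codes. Note that $H(U^N|Y^n,Z^n)=H(U^N|Y^n)$. No bound on $H(K)$ is assumed.

A pair $(V,Y)$ is {\it admissible} if the joint law has the form $P_{KX}P_{VY|KX}P_{Z|Y}$. Put $S=(K,X)$, $T=(K,Z)$ and
\[
\Gamma(V)=I(V;Z|K)-I(V;X|K)=I(V;T)-I(V;S).
\]
Given an admissible pair, a test channel $P_{\hU|U}$ with $R=\lambda I(U;\hU)$, and a number $\ell$, consider the conditions
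\begin{itemize}
\item[(a)] $\lambda h\le\lambda H(U)-[R+\ell-H(K)]_+$,
\item[(b)] $\lambda h'\le\min\{\lambda H(\hU),\,H(K)-\ell\}$,
\item[(c)] $R\le\Gamma(V)$,
\item[(d)] $R_c\ge R+I(X;Y,V|K)+\ell$,
\item[(e)] $R_c'\ge R+I(X;Y,V|K)$,
\item[(f)] $D\ge Ed(X,Y)$ and $D'\ge Ed'(U,\hU)$.
\end{itemize}
The number $\ell$ represents the rate at which the key leaks. Let $\Rout$ be the set of six--tuples that satisfy (a)--(f), for some admissible pair and some test channel, with
\[
\ell=I(K;Y).
\]
By the support lemma, $|{\cal V}|\le|{\cal K}||{\cal X}||{\cal Y}|+1$ suffices, so $\Rout$ is closed. Let $R_U(\cdot)$ be the rate--distortion function of the watermark. When $H(K)\le\lambda R_U(D')$, these are the conditions of \cite[Theorem 4]{M}. Otherwise, they are the extension proposed at the end of Section 4 of \cite{M}.

\begin{theorem}
At every key rate, $\calR\subseteq\Rout$. For fixed $P_{KX}$ and $P_{Z|Y}$, the equality $\calR=\Rout$ holds for every choice of $(d,P_U,\hat{\cal U},d',\lambda)$ if and only if at least one of the following is true:
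\begin{itemize}
\item[(i)] $K$ and $X$ are independent;
\item[(ii)] $X$ is a function of $K$;
\item[(iii)] any two rows of the attack are equal or have disjoint supports.
\end{itemize}
\end{theorem}

Case (i) confirms the statement of \cite[Theorem 3]{M} and extends it to all key rates. Our proof also shows that $(V,Y)$ may then be taken independent of $K$, so that $\ell=0$. Thus, with an independent key, encryption and embedding decouple even under attack. Case (ii) is private watermarking, and case (iii) includes the attack--free system with an arbitrary key.

The step of \cite[Section 6]{M} that fails is a counting argument. There, the codebook of each key sequence is a permuted copy of the codebook of a representative of its type. From this it is inferred that each stegoword appears in about $2^{nH(K|Y)}$ codebooks. However, many permutations take the representative to a given key sequence. Only one of them can be used, and it need not fix the stegoword in question.

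\section{Extensions to General Keys and Attacks}

To obtain an achievable region in general, it is enough to change $\ell$.

\begin{theorem}
Let $(V,Y)$ be admissible, let $W$ be a function of $V$, and let $R=\lambda I(U;\hU)=R_0+R_1$, where
\begin{equation}\label{split}
0\le R_0\le\Gamma(W),\qquad 0\le R_1\le\Gamma(V)-\Gamma(W).
\end{equation}
Then every six--tuple that satisfies (a)--(f) with
\begin{equation}\label{ell}
\ell=I(K;Y,W)+I(V;Y|K,W)-I(V;X|K,W)-R_1
\end{equation}
is achievable. Applying this statement to blocks of all lengths, normalizing, and taking the closure gives exactly the achievable quintuples.
\end{theorem}

The choice $W=V$ shows that the formula of \cite{M} becomes achievable when $I(K;Y)$ is replaced by $I(K;Y,V)$. When $R_1$ is maximal, (\ref{ell}) reads
\[
\ell=I(K;Y,W)+I(V;Y|K,Z,W).
\]
The second term is the eavesdropper's advantage in seeing the key--dependent layer before the attack. We do not claim that the single--letter region is always tight. The related Zhang--Berger region was recently shown not to be \cite{BCL}.

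We turn to the maximum embedding rate,
\[
C(D)=\max\{\Gamma(V):\ (V,Y)\mbox{ admissible},\ Ed(X,Y)\le D\}.
\]
A pair that attains this maximum will be called {\it optimal}.

\begin{theorem}
Suppose that the rows of the attack are distinct and that $\lambda R_U(D')=C(D)$. If $(D,D',R_c,R_c',h)$ is achievable, then there are an optimal pair $(V,Y)$ and a function $W$ of $V$ such that, with $\Lambda=I(W;K,Z)+H(Y|W)$,
\begin{align}
R_c&\ge\Lambda,\label{f1}\\
R_c'&\ge C(D)+I(X;Y,V|K),\label{f2}\\
\lambda h&\le\lambda H(U)-[\Lambda-I(X;Y,V|K)-H(K)]_+.\label{f3}
\end{align}
Conversely, if such $V,Y,W$ exist with $\Gamma(W)\ge0$, the quintuple is achievable. In particular, the conditions are necessary and sufficient whenever every optimal pair has $I(V;X|K)=0$.
\end{theorem}

Here is a system of the last kind. Let $q\ge8$ and ${\cal Y}=\{1,\ldots,q\}$, and let $K$ be a fair bit. If $K=0$, then $X$ is uniform on ${\cal Y}$. If $K=1$, then $X=*$. Let $d(x,y)=1\{x\ne*,\ y\ne x\}$ and $D=0$, so that the key marks the writable positions. The attack passes each symbol with probability $p=2/\log q$ and erases it otherwise. Finally, $U$ is a fair bit, $d'$ is the Hamming distortion, $D'=0$ and $\lambda=1$. Thus $H(K)=\lambda R_U(D')=1$, which is allowed in \cite{M}.

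\begin{corollary}
In this system, the conditions of \cite[Theorem 4]{M} hold with $h=h'=1$ and $R_c=R_c'=1+\frac12\log q$. However, every achievable quintuple with $D=D'=0$ satisfies
\[
h\le\epsilon_q,\qquad R_c\ge2+\tfrac12\log q-\epsilon_q,\qquad\mbox{where }\ \epsilon_q=\frac{2\log q+1}{q}.
\]
\end{corollary}

The secrecy claim and the public compression claim therefore fail separately. For $q=256$, the equivocation is at most $17/256$, rather than $1$. The calculation is in the Appendix.

\section{Proof of the Converse Parts}

Take a sequence of codes that achieves the tuple under consideration. By concatenation, we may assume that $n\to\infty$.

We use the Csisz\'ar sum identity \cite{CK} in a random order. Independently of the system, draw $J$ uniformly from $\{1,\ldots,n\}$, a uniform ordering $\sigma$ of the other $n-1$ indices, and an independent $\rho$ uniformly from $\{0,\ldots,n-1\}$. Let ${\cal A}_r$ consist of the first $r$ indices of $\sigma$, and ${\cal B}_r$ of the rest. For a variable $L$ and sequences $E^n,F^n$, define
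\[
\langle L;E,F\rangle_r=(J,\sigma,L,E_{{\cal A}_r},F_{{\cal B}_r}),\qquad
\langle L;E,F\rangle=(\rho,\langle L;E,F\rangle_\rho).
\]
With $\Omega=\langle L;E,F\rangle$, we have
\begin{equation}\label{tel}
H(F^n|L)-H(E^n|L)=n[H(F_J|\Omega)-H(E_J|\Omega)].
\end{equation}
Indeed, let $\Phi_r$ be the average of $H(E_{\cal A},F_{{\cal A}^c}|L)$ over sets ${\cal A}$ of size $r$. Given $\rho=r$, the bracket in (\ref{tel}) equals $\Phi_r-\Phi_{r+1}$, and the sum over $r$ telescopes.

Write $G=(K,X,Y,Z)$ for $(K_J,X_J,Y_J,Z_J)$. The auxiliary variables $V$ and $W$ constructed below (with any decoration) never contain $Z_J$, so each forms an admissible pair with $Y$.

\subsection{The outer bound of Theorem 1}

This part follows the converse of \cite{M}, keeping track of the test channel. Let $(U,\hU)$ be a uniformly chosen coordinate of $(U^N,\hU^N)$, and let $R=\lambda I(U;\hU)$. Memorylessness and data processing give
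\begin{equation}\label{rd}
nR\le I(U^N;T^n)\le I(U^N;Y^n|K^n),\qquad I(K^n;Y^n)\ge nI(K;Y).
\end{equation}
Let $V^-=\langle U^N;T,S\rangle$ and $V=\langle U^N;T,G\rangle$, so that $V^-$ is a function of $V$. Since $H(S^n|U^N)=nH(S)$, identity (\ref{tel}) yields
\begin{equation}\label{gp}
n\Gamma(V^-)=nH(T)-H(T^n|U^N)=I(U^N;T^n)+[nH(T)-H(T^n)]\ge nR.
\end{equation}
Put $n\beta=H(Y^n|U^N,K^n)$. As the encoder is deterministic,
\begin{equation}\label{beta}
n\beta=nH(X|K)-H(X^n|U^N,K^n,Y^n).
\end{equation}
Adding $Z^n$ to the conditioning does not change the last entropy. By (\ref{tel}), with $E^n$ constant, $F^n=X^n$ and $L=(U^N,K^n,Y^n,Z^n)$, it equals $nH(X|\Omega)$, where $\Omega$ determines $(K,Y,V)$. Hence
\begin{equation}\label{low}
\beta\ge I(X;Y,V|K)\ge I(X;Y,V^-|K).
\end{equation}
We now have
\begin{align}
H(Y^n|K^n)&=I(U^N;Y^n|K^n)+n\beta\ge n(R+\beta),\label{priv}\\
H(Y^n)&\ge n[R+\beta+I(K;Y)],\nonumber\\
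I(U^N;Y^n)&\ge I(U^N;Y^n,K^n)-H(K^n|Y^n)\ge n[R-H(K|Y)],\nonumber\\
H(\hU^N|Y^n,Z^n)&\le H(K^n|Y^n)\le nH(K|Y).\label{rec}
\end{align}
Also, $I(U^N;Y^n)\ge0$ and $H(\hU^N)\le NH(\hU)$. So $(V^-,Y)$ satisfies (a)--(f) with $\ell=I(K;Y)$, up to $o(1)$. Since $\Rout$ is closed, $\calR\subseteq\Rout$.

\subsection{The ``only if'' part of Theorem 1}

The main point is that a key which does not leak cannot help the decoder as side information. The proof uses conditionally independent copies, a device familiar from \cite{ZY}.

\begin{lemma}
Suppose that a sequence of codes has covertext distortion at most $D+o(1)$, and that $H(U^N|K^n,Z^n)=o(n)$ and $I(K^n;Y^n)=o(n)$. Then there is an admissible pair with $Y$ independent of $K$, $Ed(X,Y)\le D$, and
\[
\lambda H(U)\le I(V;Z)-I(V;K,X).
\]
\end{lemma}

\noindent{\it Proof.}
Let $A=(K^n,U^N)$. Given $Y^n$, draw $A_1,\ldots,A_m$ from $P_{A|Y^n}$, independently of each other and of everything else. Put $L=(A_1,\ldots,A_m)$. By conditional independence,
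\begin{equation}\label{c1}
I(L;Y^n|Z^n)\le mI(A;Y^n|Z^n)\le m[I(K^n;Y^n)+H(U^N|K^n,Z^n)]=m\cdot o(n).
\end{equation}
Set $A_{m+1}=A$. The numbers $I(A_j;Y^n|A^{j-1})=H(A_j|A^{j-1})-H(A|Y^n)$ are nonincreasing in $j$, by exchangeability, and their sum is at most $H(Y^n)$. Therefore
\[
H(U^N|K^n,L)\le I(A;Y^n|L)+H(U^N|K^n,Y^n)\le\frac{n\log|{\cal Y}|}{m+1}+o(n),
\]
and so
\begin{equation}\label{c2}
I(L;Y^n|S^n)\ge I(L;U^N|S^n)\ge NH(U)-\frac{n\log|{\cal Y}|}{m+1}-o(n).
\end{equation}
Take $V=\langle L;Z,S\rangle$. By (\ref{tel}) and the chain $L\to Y^n\to(S^n,Z^n)$,
\[
n[I(V;Z)-I(V;S)]\ge I(L;Z^n)-I(L;S^n)=I(L;Y^n|S^n)-I(L;Y^n|Z^n).
\]
Let $m\to\infty$ sufficiently slowly. Then (\ref{c1}) and (\ref{c2}) give $I(V;Z)-I(V;S)\ge\lambda H(U)-o(1)$, while $I(K;Y)\to0$ by (\ref{rd}). The support lemma and compactness complete the proof. \hfill$\Box$

\medskip
Assume now that (i), (ii) and (iii) all fail. Choose $k_0$ for which $P_{X|K=k_0}$ is not a point mass, and $k_1$ with $P_{X|K=k_1}\ne P_{X|K=k_0}$. These two laws differ at some $x^*$ in the support of $P_{X|K=k_0}$. Put $\theta_k=P_{X|K}(x^*|k)$ and $\theta=\theta_{k_0}$, so that $0<\theta<1$ and $\theta_{k_1}\ne\theta$. Choose $y_0,y_1$ whose rows are distinct and give positive probability to a common output $z^*$.

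\medskip
\noindent{\it The distortion measure.}
Fix $\tau$ with $\Pr\{\theta_K>\theta\}<\tau<\Pr\{\theta_K\ge\theta\}$, and let
\[
d(x,y_0)=1,\qquad d(x,y_1)=1+\tau-1\{x=x^*\},\qquad d(x,y)=2\ \mbox{ for all other }y.
\]
If $Y$ is independent of $K$ and $\Pr\{Y=y_1\}=s$, then
\[
Ed(X,Y)\ge\varphi(s):=1+\tau s-E\min\{s,\theta_K\}.
\]
The function $\varphi$ is convex, with negative left derivative and positive right derivative at $\theta$. Set $D=\varphi(\theta)$, and let ${\cal P}$ be the set of admissible pairs with $Y$ independent of $K$ and $Ed(X,Y)\le D$. An admissible pair is in ${\cal P}$ exactly when $Y\in\{y_0,y_1\}$ and, for every $k$,
\begin{equation}\label{pin}
\Pr\{Y=y_1|K=k\}=\theta,\qquad\Pr\{Y=y_1,X=x^*|K=k\}=\min\{\theta,\theta_k\}.
\end{equation}
In particular, $Y$ is a function of $X$ on the event $K=k_0$. Define
\[
C_1=\max_{\cal P}\Gamma(V),\qquad C_0=\max_{\cal P}[I(V;Z)-I(V;K,X)]=\max_{\cal P}[\Gamma(V)-I(V;K|Z)].
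\]
Both maxima are attained, by the support lemma, and $0\le C_0\le C_1$.

\medskip
\noindent{\it Proof that $C_1>0$.}
Realize (\ref{pin}) with $Y$ determined by $K$, by $1\{X=x^*\}$, and by independent coins, one for each $k$. Given $K=k_1$, the letter $Y$ is decided by a nondegenerate coin on one of the events $\{X=x^*\}$, $\{X\ne x^*\}$, and that event has positive probability. This is because $\theta_{k_1}\ne\theta$. Let $V$ be this coin. Then $I(V;X|K)=0$, and $I(V;Z|K)>0$ since the two rows differ.

\medskip
\noindent{\it Proof that $C_0<C_1$.}
Otherwise, some pair in ${\cal P}$ has $\Gamma(V)=C_1$ and $I(V;K|Z)=0$. Since $Z$ is independent of $K$, so is $(V,Z)$. Given $K=k_0$, we have $V\to X\to Z$, so the contribution of $k_0$ to $\Gamma(V)$ is $-P_K(k_0)I(V;X|Z,K=k_0)$. This must vanish, or else making $V$ constant on $\{K=k_0\}$ would increase $\Gamma$. Thus $V\to Z\to X$ also holds given $K=k_0$, and
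\[
P(v|x,k_0)=P(v|x,z^*,k_0)=P(v|z^*,k_0)\qquad\mbox{whenever }P(x|k_0)>0.
\]
Hence $V$ is independent of $X$, and therefore of $Z$, given $K=k_0$. The law of $(V,Z)$ does not depend on $K$, so $I(V;Z)=0$. This gives $C_0\le0<C_1$, a contradiction.

\medskip
\noindent{\it A tuple in $\Rout\setminus\calR$.}
Choose a rational $\lambda\in(C_0,C_1)$ and an integer $b\ge H(K)/\lambda$. Let $U$ be a fair bit, let $\hat{\cal U}=\{0,1\}^{1+b}$, and let $d'$ be the Hamming distortion between $U$ and the first bit of $\hU$. Consider the tuple with the above $D$, with $D'=h=0$ and $h'=H(K)/\lambda$, and with $R_c,R_c'$ large. It lies in $\Rout$: use a pair that attains $C_1$, and let $\hU$ be $U$ followed by $b$ fresh fair bits. If it were achievable, then (\ref{rec}) would give $I(K^n;Y^n)=o(n)$, and Fano's inequality would give $H(U^N|K^n,Z^n)=o(n)$. Lemma 1 would then imply $\lambda\le C_0$, which is false.

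\subsection{The multi--letter converse in Theorem 2}

Given a code, regard a whole block as one letter. Take $V=U^N$, a constant $W$, and $R=R_1=I(U^N;\hU^N)\le\Gamma(V)$. Then (\ref{ell}) gives $R+\ell=I(U^N,K^n;Y^n)$, so that $R+\ell-H(K^n)\le I(U^N;Y^n)$. The right side of (d) equals $H(Y^n)$, and that of (e) is at most $H(Y^n|K^n)$. Thus the performance of the code satisfies (a) and (c)--(f).

\subsection{The converse part of Theorem 3}

\begin{lemma}
If the rows of the attack are distinct, then every optimal pair has $H(Y|S,V)=0$.
\end{lemma}

\noindent{\it Proof.}
Write $Y=\Theta_{V,K,X}$, where the entries $\Theta_{v,k,x}\sim P_{Y|VKX}(\cdot|v,k,x)$ are independent of each other and of $(V,S)$. Then $\Gamma(V,\Theta)=\Gamma(V)+I(\Theta;Z|K,V)$, and optimality makes the last term vanish. So $\sum_xP(x|k,v)P_{Z|Y}(\cdot|\Theta_{v,k,x})$ is nonrandom whenever $P(k,v)>0$. Changing one entry at a time shows that $\Theta_{v,k,x}$ is nonrandom whenever $P(v,k,x)>0$. \hfill$\Box$

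\medskip
Keep $V^-$, $V$ and $\beta$ from Section 5.1, and write $C=C(D)$. By compactness, $\Gamma\le C+o(1)$ uniformly over all auxiliary variables that are admissible with $Y$. On the other hand, $I(U^N;T^n)\ge n[C-o(1)]$, by (\ref{rd}) and the continuity of $R_U$. Thus (\ref{gp}) implies
\begin{equation}\label{tight}
\Gamma(V^-)\to C,\qquad H(T^n)=nH(T)-o(n).
\end{equation}
Lemma 2, the support lemma and compactness now give $H(Y|S,V^-)\to0$.

This allows us to put the stegotext into the auxiliary variable at no cost. We have $H(G^n|U^N)=n[H(S)+H(Z|Y)]$ and $H(G|V)=H(S|V)+H(Y|S,V)+H(Z|Y)$. Applying (\ref{tel}) to $V$ and comparing with (\ref{gp}), we obtain
\[
\Gamma(V)=\Gamma(V^-)-H(Y|S,V)\to C.
\]
Let $W=\langle\emptyset;T,Y\rangle$, which is a function of $V$. By (\ref{tel}) and (\ref{tight}),
\begin{equation}\label{hy}
H(Y^n)=H(T^n)+n[H(Y|W)-H(T|W)]=n\Lambda-o(n).
\end{equation}

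Next, we refine $V$ so that the first inequality in (\ref{low}) becomes asymptotically tight. Let $V_r=\langle U^N;T,G\rangle_r$, and note that $V_r$ determines $V_{r+1}$. The numbers $\Gamma(V_r)$ are at most $C+o(1)$, and their average is $\Gamma(V)$. Hence there is $r=r_n=o(n)$ with $\Gamma(V_r)\to C$. The variable $V^+=(\rho,V_{\min\{\rho,r\}})$ determines both $V$ and $V_r$. Also $\Gamma(V^+)\to C$, because $\Pr\{\rho<r\}\to0$.

Let ${\cal F}={\cal B}_r\cup\{J\}$. Given ${\cal F}$, the index $J$ is uniform on it, and $(K,Y,V_r)$ determines $(U^N,K^n,Y_{\cal F},X_{{\cal F}\setminus\{J\}})$. The chain rule therefore gives
\begin{align*}
(n-r)H(X|K,Y,V_r)&\le H(X_{\cal F}|{\cal F},U^N,K^n,Y_{\cal F})\\
&\le H(X^n|U^N,K^n,Y^n)+r\log|{\cal Y}|.
\end{align*}
By (\ref{beta}), $I(X;Y,V^+|K)\ge\beta-o(1)$, whereas $I(X;Y,V|K)\le\beta$. Let $V^*$ consist of an independent coin together with $V$ or $V^+$, as the coin dictates. For a suitable bias,
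\[
\Gamma(V^*)\to C,\qquad I(X;Y,V^*|K)=\beta+o(1),
\]
and $W$ is a function of $V^*$.

Up to $o(1)$, (\ref{f1}) now follows from (\ref{hy}), (\ref{f2}) from (\ref{priv}), and (\ref{f3}) from
\[
I(U^N;Y^n)\ge I(U^N,K^n;Y^n)-H(K^n)=H(Y^n)-n\beta-nH(K).
\]
Apply the support lemma to $W$, and then to $V^*$ for each value of $W$. This bounds both alphabets while preserving $P_{KXY}$, $H(Y|W)-H(T|W)$, $H(S|V^*)-H(T|V^*)$ and $H(X|K,Y,V^*)$. A convergent subsequence gives the required variables.

\section{Proof of the Direct Parts}

We first prove Theorem 2, and then deduce the other two direct parts.

\subsection{Preliminary reductions}

If $R>0$, we may assume that the upper bounds in (\ref{split}) are strict. To see this, let $Q$ be independent of everything and take three values, with probabilities $1-2\eta,\eta,\eta$. Replace $V$ by $(Q,V)$, and replace $W$ by $(Q,W)$, $(Q,V)$ or $Q$ in the three respective cases. Each upper bound $\gamma$ in (\ref{split}) becomes $(1-2\eta)\gamma+\eta\Gamma(V)$, where $\Gamma(V)\ge R>0$. Multiply $R_0$ and $R_1$ by $1-2\eta$, and mix $P_{U\hU}$ with $P_UP_{\hU}$ to reduce $R$ by the same factor. The resulting changes in (a)--(f) vanish as $\eta\to0$.

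If $R=0$, we may take $V$ and $W$ constant, since (\ref{split}) and data processing show that (\ref{ell}) is at least $I(K;Y)$. In this case the construction below is used with a single message and only the stegotext codebook, and there is nothing to decode.

Put $R_p=R+I(X;Y,V|K)$ and $\kappa=H(K)-\ell$. The chain rule gives
\begin{equation}\label{id}
R_0+I(W;S)+I(Y;S,V|W)=R_p+\ell.
\end{equation}
Below, $\delta$ is small, $n$ is large, and the constants in $O(\delta)$ do not depend on $n$.

\subsection{The embedding code}

Let $M=(M_0,M_1)$ be uniform and independent of $S^n$, where $M_i$ takes $2^{n(R_i+\delta)}$ values. Let $\mu$ be the total number of messages.

\medskip
\noindent{\it Codebooks.} Draw three kinds of words, independently given the indicated conditioning.
\begin{enumerate}
\item For each $m_0$, draw $2^{n[I(W;S)+\delta]}$ words $w^n$ from $P_W$.
\item For each $W$--word, each $k^n$ and each $m_1$, draw $2^{n[I(V;X|K,W)+\delta]}$ words $v^n$ from $P_{V|KW}$.
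\item For each $W$--word, draw $2^{n[I(Y;S,V|W)+\delta]}$ stegowords $y^n$ from $P_{Y|W}$. These are shared by all $k^n$ and all $m_1$.
\end{enumerate}

\noindent{\it Encoding.} From the relevant lists, select in turn the first $w^n$ typical with $s^n$, the first $v^n$ typical with $(s^n,w^n)$, and the first $y^n$ typical with $(s^n,w^n,v^n)$. If a step fails, send a fixed word. By the covering lemma, the probability of failure vanishes. The distortion is therefore at most $Ed(X,Y)+O(\delta)$.

\medskip
\noindent{\it Decoding.} Find the unique $W$--index whose word is typical with $(k^n,z^n)$. Then find the unique $V$--index under it and under $k^n$ whose word is typical with $(k^n,w^n,z^n)$.

The selected indices pass these tests with probability tending to one. Deleting an unselected word from the codebook does not change the transmission, and the transmission produced after a given word is deleted is independent of that word. So the probability that a given $W$--index is unselected and passes its test is at most $2^{-n[I(W;T)-\delta]}$. The same argument, conditioned on $K^n$ and on the selected $W$--index and its word, gives $2^{-n[I(V;Z|K,W)-\delta]}$ for a $V$--index. By the strict inequalities in (\ref{split}), the union bound tends to zero.

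\medskip
\noindent{\it Compression.} Counting all stegowords and using (\ref{id}), we get
\begin{equation}\label{e1}
H(Y^n)\le\log|{\rm supp}\,Y^n|\le n[R_p+\ell+O(\delta)].
\end{equation}
Let $\nu(k^n)$ count the triples consisting of a $W$--index, a $V$--index under it and under $k^n$, and a stegotext index under it, whose words are jointly typical with $k^n$. Each triple is typical with probability at most $2^{-n[I(W;K)+I(Y;K,V|W)-O(\delta)]}$. Up to $O(\delta)$, the exponent of the mean of $\nu(K^n)$ is therefore at most
\[
R+I(W;S)+I(V;X|K,W)+I(Y;S,V|W)-I(W;K)-I(Y;K,V|W)=R_p.
\]
By Markov's inequality, we can fix codebooks for which the probabilities of encoding failure and decoding error vanish and $E\nu(K^n)\le2^{n[R_p+O(\delta)]}$. Then
\begin{equation}\label{e2}
H(Y^n|K^n)\le E\log[1+\nu(K^n)]\le n[R_p+O(\delta)].
\end{equation}

\noindent{\it Uncertainty about the key.} We use an elementary fact. If $A$ lies, with probability tending to one, in a set of size $2^{nb}$ determined by $A'$, then $P(A|A')\ge2^{-n(b+\delta)}$ with probability tending to one.

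By (\ref{e1}), this applies to $Y^n$ with $b=R_p+\ell+O(\delta)$. It also applies to $(M,X^n)$ given $(K^n,Y^n)$, with $b=H(X|K,Y,V)+O(\delta)$. Indeed, $M$ and the selected $v^n$ can be decoded from $(K^n,Z^n)$, hence from $(K^n,Y^n)$, and $X^n$ is typical with $(K^n,Y^n,v^n)$. Since $Y^n$ is a function of $(M,S^n)$, it follows that
\[
P(K^n|Y^n)=\frac{P(S^n)/\mu}{P(Y^n)P(M,X^n|K^n,Y^n)}\le2^{-n[\kappa-O(\delta)]}
\]
with probability tending to one. Here we used $H(S)+R-(R_p+\ell)-H(X|K,Y,V)=\kappa$. As $P(K^n|Y^n)\le1$ always,
\begin{equation}\label{e3}
E[n\kappa+\log P(K^n|Y^n)]_+\le nO(\delta).
\end{equation}

\subsection{Watermark compression and encryption}

Identify the messages with $\mathbb{Z}_\mu$. The covering lemma provides maps $\phi:{\cal U}^N\to\mathbb{Z}_\mu$ and $\psi:\mathbb{Z}_\mu\to\hat{\cal U}^N$ such that all values of $\psi$ are typical, and $(U^N,\psi(\phi(U^N)))$ is jointly typical with probability tending to one. For $R=0$, one typical word suffices. Joint typicality implies $H(U^N|\phi(U^N))\le N[H(U|\hU)+O(\delta)]$, whence
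\begin{equation}\label{unif}
\log\mu-H(\phi(U^N))\le nO(\delta).
\end{equation}

For every $k^n$, independently draw $B_{k^n}=(\pi,\xi)$, where $\pi$ is a uniform permutation of the $N$ coordinates and $\xi$ is independent and uniform on $\mathbb{Z}_\mu$. The table $B$ of these entries is part of the code and is public. (Key--dependent permutations of a rate--distortion code are also used in \cite{WM}.) With $(\pi,\xi)=B_{K^n}$, embed
\[
M=\phi(\pi U^N)+\xi.
\]
From its estimate $\hat M$, the decoder forms $\hU^N=\pi^{-1}\psi(\hat M-\xi)$. Let $\tU^N=\pi^{-1}\psi(M-\xi)$ be the error--free reconstruction.

All probabilities below include the randomness of $B$, unless it appears in the conditioning. Because of $\xi$, the message $M$ is uniform and independent of $(U^N,\pi,S^n)$. So Section 6.2 applies, both distortion requirements hold up to $O(\delta)$, and $(U^N,\tU^N)$ is independent of $(K^n,Y^n)$. Because of $\pi$, the vector $\tU^N$ is uniform on its type class given its type. Hence $P(\tU^N)\le2^{-N[H(\hU)-O(\delta)]}$.

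We bound both equivocations by the Jensen argument used for resolvability in \cite{HK}. Let $A$ be $U^N$ or $\tU^N$. Then
\[
P(a,y^n|B)=\sum_{k^n}P(k^n)P(a,y^n|k^n,B_{k^n}).
\]
Given $(K^n,B_{K^n},A,Y^n)$, the other entries of $B$ keep their prior law. Averaging over them inside the logarithm gives
\[
H(A,Y^n|B)\ge-E\log\big[P(A)P(Y^n)+P(K^n)P(A,Y^n|K^n,B_{K^n})\big].
\]
Since $H(Y^n|B)\le H(Y^n)$, we obtain
\begin{equation}\label{jen}
H(A|Y^n,B)\ge-E\log\left[P(A)+P(K^n|Y^n)\frac{P(A,Y^n|K^n,B_{K^n})}{P(Y^n|K^n)}\right].
\end{equation}

For $A=U^N$, the numerator equals $P(U^N)P(Y^n|K^n,M)$, which is at most $\mu P(U^N)P(Y^n|K^n)$. By (\ref{e3}),
\begin{align*}
H(U^N|Y^n,B)&\ge NH(U)-E\log[1+\mu P(K^n|Y^n)]\\
&\ge NH(U)-n[R-\kappa]_+-nO(\delta).
\end{align*}

For $A=\tU^N$, the fraction in (\ref{jen}) is at most $2^\zeta$, where
\[
\zeta=\log\frac{P(Y^n|K^n,B_{K^n})}{P(Y^n|K^n)}.
\]
Data processing and (\ref{unif}) give $E\zeta\le I(B_{K^n};M|K^n)\le nO(\delta)$. Moreover, $E[-\zeta]_+\le\log(1+E2^{-\zeta})\le1$. Thus $E[\zeta]_+\le nO(\delta)$, and (\ref{e3}) and (\ref{jen}) yield
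\[
H(\tU^N|Y^n,B)\ge\min\{NH(\hU),n\kappa\}-nO(\delta).
\]
Adding $Z^n$ to the conditioning changes neither equivocation. After that, Fano's inequality allows us to replace $\tU^N$ by $\hU^N$ at a cost of $o(n)$.

Finally, conditioning on $B$ can only reduce the entropies in (\ref{e1}) and (\ref{e2}). Each value of $B$ defines a deterministic code, and the average performance of these codes meets all six requirements up to $O(\delta)$. Since $\calR$ is convex and closed, Theorem 2 follows.

\subsection{The direct parts of Theorems 1 and 3}

Let $(V,Y)$ witness that a tuple is in $\Rout$. By Theorem 2 with $W=V$, it suffices to modify the pair so that $I(K;Y,V)$ is at most the original $I(K;Y)$, the value $\Gamma(V)$ does not decrease, and $I(X;Y,V|K)$ and $Ed(X,Y)$ do not increase.

In case (i), let $(K',X,V,Y,Z)$ have the original joint law, let $K$ be independent of all of these, and use $V'=(K',V)$. Since $K'$ is independent of $X$,
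\[
\Gamma(V')\ge I(V;Z|K')-I(V;X|K'),\qquad I(X;Y,V'|K)=I(X;Y,V|K'),
\]
and $I(K;Y,V')=0$.

In case (ii), use $V'=Y$. All the terms that involve $X$ given $K$ vanish, and $I(V;Z|K)\le I(Y;Z|K)$.

In case (iii), let $V'$ be the row of $Y$. It is a function of $Y$ and also a function of $Z$, and $Z$ depends on $Y$ only through it. Therefore
\[
\Gamma(V)=I(V;V'|K)-I(V;X|K)\le H(V'|K,X)=\Gamma(V').
\]
Also $I(K;Y,V')=I(K;Y)$ and $I(X;Y,V'|K)=I(X;Y|K)$. This completes the proof of Theorem 1.

For Theorem 3, use a test channel that attains $R_U(D')$, and take $R_0=\Gamma(W)$ and $R_1=C(D)-\Gamma(W)$. The first is nonnegative by assumption, and the second by the definition of $C(D)$. By Lemma 2 and (\ref{id}), $R_p+\ell=I(W;T)+H(Y|W)=\Lambda$. So (d), (e) and (a) become (\ref{f1}), (\ref{f2}) and (\ref{f3}). If $I(V;X|K)=0$, then $\Gamma(W)=I(W;Z|K)\ge0$ automatically. This completes the proof of Theorem 3.

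\section*{Appendix}

\noindent{\it Proof of Corollary 1.}
The constraint $D=0$ forces $Y=X$ when $K=0$. Hence
\[
\Gamma(V)=\frac p2I(V;Y|K=1)-\frac{1-p}{2}I(V;X|K=0).
\]
So $C(0)=\frac p2\log q=1$. A feasible pair is optimal exactly when $I(V;X|K)=0$ and, given $K=1$, the letter $Y$ is uniform and determined by $V$. Such a pair has $I(K;Y)=0$ and $I(X;Y,V|K)=\frac12\log q$, which proves the first assertion.

Let $(V,Y)$ and $W$ be as in Theorem 3, and put $H_1=H(Y|W,K=1)$. Given $K=0$, the letter $Y$ is uniform and independent of $W$. Thus
\[
I(W;Z|K)=1-\frac p2H_1,\qquad H(Y|W)=I(K;Y|W)+\frac12\log q+\frac12H_1.
\]
It follows that
\[
\Lambda=2+\frac12\log q-\Delta,\qquad\mbox{where }\ \Delta=H(K|Y,W)-\frac{1-p}{2}H_1,
\]
and (\ref{f3}) gives $h\le\Delta$. It remains to show that $\Delta\le\epsilon_q$.

Let $r_w(y)=\Pr\{Y=y|W=w,K=1\}$, with $r_w$ an arbitrary distribution if the conditioning event is null. Bound $H(K|Y,W)$ by the expected logarithmic loss of the predictor that assigns probability $(1-1/q)r_w(y)^{1-p}$ to $K=1$. Given $K=1$, its mean loss is $\log\frac q{q-1}+(1-p)H_1$. For $0\le s\le1$, convexity gives $-\log[1-(1-1/q)s]\le s\log q$. So, given $K=0$ and $W=w$, its mean loss is at most
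\[
\frac{\log q}{q}\sum_yr_w(y)^{1-p}\le q^{p-1}\log q=\frac{4\log q}{q}.
\]
Therefore $\Delta\le\frac12\log\frac q{q-1}+\frac{2\log q}{q}\le\epsilon_q$. \hfill$\Box$

\medskip
Perfect secrecy in this example cannot be restored by choosing another $P_{K|X}$ with $H(K)\le1$. It would force $I(K^n;Y^n)=o(n)$, because $H(U^N|Y^n)\le H(K^n|Y^n)+o(n)$. Lemma 1 would then give a pair with zero distortion and
\[
1\le I(V;Z)-I(V;X)=pI(V;Y|X)-(1-p)I(V;X)-pI(V;X|Y).
\]
Since $pH(Y|X)\le1$, this requires $I(V;X)=I(V;X|Y)=0$. Then $P_{V|Y}(v|y)=P_{V|X}(v|y)=P_V(v)$ for all $y$, so that $I(V;Z)=0$, a contradiction.

\end{document}
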